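# On the exact threshold of propagation failure in a one-dimensional excitable medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all single-humped travelling pulses of the Barkley model in the limit of slow inhibitor decay. No trial function is used, and the growth rate $\epsilon$ of the inhibitor is arbitrary. Every velocity below the front velocity occurs for exactly one $\epsilon$. The pulses therefore form one analytic curve, and they exist precisely up to a critical value $\epsilon_c$. We obtain the exact asymptotics of $\epsilon_c$ at the limit of excitability, the persistence of the threshold under slow decay, and the limiting dispersion relation of wave trains. The proofs rest on a change of variables in which the linearized equations become cooperative.

**A nerve fibre or a strip of heart tissue stops conducting when its inhibitor builds up too quickly. In the accepted picture, a fast and a slow pulse approach each other as the inhibition grows and then disappear together. For smooth kinetics this picture rests largely on approximations and computation, since failure generally occurs outside the range of perturbation theory. Here we prove for a standard model that the pulses lie on a single curve which passes once through each admissible velocity. There are no detached branches, and propagation cannot resume once it has failed. The same curve decides which periodic wave trains exist.**

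## 1 Introduction

Excitable media carry pulses and periodic wave trains only in part of their parameter space. We study the boundary of this part for the model of Barkley [1], in the form used by Gottwald and Kramer [2],

$$\partial_t u=\partial_x^2u+u(1-u)(u-u_s-v),\qquad \partial_t v=\epsilon\,(u-av). \tag{1}$$

The diffusion constant has been scaled to one, and $0<u_s<\frac12$, $\epsilon>0$, $a\ge0$. We write $\Delta=\frac12-u_s$. Without the inhibitor a front travels with velocity $c_f=\sqrt2\,\Delta$.

Gottwald and Kramer projected (1) onto Gaussian profiles. They obtained approximations for the pulse velocity, the critical value $\epsilon_c$ and the critical wavelength, which become explicit for $a\to0$. These agree well with their simulations, but the error is not controlled. For instance, their $\epsilon_c$ vanishes at $u_s=0.4745$ rather than at $\frac12$. Their later normal form [3] takes the saddle node as given. Asymptotic descriptions of propagation failure can be found in [4].

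Rigorous work has mostly concerned FitzHugh–Nagumo models. Piecewise linear kinetics can be solved explicitly [5]. For smooth kinetics, pulses exist when $\epsilon$ is small [6,7], and Krupa, Sandstede and Szmolyan [8] connected the fast and slow branches for thresholds near $\frac12$. Computer-assisted proofs treat particular parameter values or ranges [9,10]. For a neural model, Hastings [11] showed that one suitable trial orbit at a given $\epsilon$ implies two pulses. To our knowledge, no result for smooth kinetics of this kind identifies all single-humped pulses for all $\epsilon$ and all thresholds.

By a *pulse* we mean a travelling wave with velocity $c>0$ and $0<u<1$, with $(u,v)\to(0,0)$ ahead and $u\to0$ behind, whose profile $u$ is first nondecreasing and then nonincreasing. A *wave train* is a periodic travelling wave with $0<u<1$ and one rising and one falling flank per period. We prove four statements.

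**(I)** *Let $a=0$. There is a real analytic function $E(c,u_s)$, defined for $0<u_s<\frac12$ and $0<c<c_f$, such that a pulse of velocity $c$ exists if and only if $c<c_f$ and $\epsilon=E(c,u_s)$. The pulse is unique up to translation, and*

$$0<E<\frac{c^2}{3}\Big(1-\frac{2c^2}{9}\Big),\qquad \frac{\partial E}{\partial u_s}<0,\qquad \lim_{c\to c_f}E=0. \tag{2}$$

*Hence pulses exist if and only if $\epsilon\le\epsilon_c:=\max_cE$. For $\epsilon<\epsilon_c$ their number is finite and at least two. The threshold $\epsilon_c$ decreases strictly with $u_s$.*

**(II)** *As $\Delta\to0$,*

$$\epsilon_c=(2+o(1))\,\frac{\Delta^2}{\ln(1/\Delta)} .$$

**(III)** *Fix $u_s$ and $0<\eta<\epsilon_c$. For small $a>0$ the pulses with $\epsilon\ge\eta$ are exactly those on one graph $\epsilon=E_a(c)$ over a compact interval, and $E_a\to E$ in $C^2$ as $a\to0$. In this range pulses exist if and only if $\epsilon\le\max E_a$.*

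**(IV)** *Fix $u_s$, $c$ and $\epsilon$. If $c\ge c_f$ or $\epsilon>E(c,u_s)$, there is no wave train of velocity $c$ for small $a$. If $\epsilon<E(c,u_s)$, there is one for every small $a>0$, and the wavelength $L$ of any such train satisfies*

$$\lim_{a\to0}aL=\frac c\epsilon\,\ln\frac{w_+-u_s}{w_--u_s}. \tag{3}$$

*Here $w_-$ is the unique root of $E(c,w_-)=\epsilon$. The pulse of (I) with threshold $w_-$ leaves an inhibitor level $w_+-w_-$ behind it, which defines $w_+$.*

We use the coordinate $z=ct-x$ and put $w=u_s+v$, $\delta=\epsilon/c$ and $h=u(1-u)$. A prime denotes $d/dz$, and other derivatives are written as subscripts. Travelling waves solve

$$u'=P,\qquad P'=cP-h\,(u-w),\qquad w'=\delta u-a\delta\,(w-u_s). \tag{4}$$

## 2 Monotonicity in the travelling wave equations

We set up a shooting problem in the manner of Hastings [7,11]. The new step is to show that, at every pulse, the mismatch increases strictly with $\delta$ and with $u_s$.

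### 2.1 The shooting problem

The lines $u=P=0$ and $u=1,\ P=0$ are invariant. Put $\lambda_\pm(w)=\frac12\big(c\pm\sqrt{c^2+4w}\big)$. Every pulse is a translate of the solution $\Gamma$ which leaves $(0,0,u_s)$ into $u>0$ along the one-dimensional unstable manifold. This manifold is analytic, also in the parameters. For $a=0$, with $\lambda_+=\lambda_+(u_s)$,

$$P=\lambda_+u+\frac{\delta/\lambda_+-1-u_s}{3\lambda_+-c}\,u^2+O(u^3),\qquad w=u_s+\frac{\delta}{\lambda_+}u+O(u^2). \tag{5}$$

We call $\Gamma$ an *undershoot* if $u$ stays below $1$, is nondecreasing and then nonincreasing, and reaches zero at a finite $z$. A *hump* is an undershoot or a pulse.

The quantity $n=P/h-1/\sqrt2$ obeys

$$n'=\big[(2u-1)(n+\sqrt2)+c\big]\,n+\frac{c-c_f}{\sqrt2}+v. \tag{6}$$

As $z\to-\infty$ the bracket has a negative limit and $n$ is bounded. If $c\ge c_f$ the forcing is positive, so $n>0$ as long as $u<1$. *There are therefore no humps with $c\ge c_f$*, for any $a\ge0$. The argument also covers thresholds $u_s\ge\frac12$.

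On the rising flank of $\Gamma$, and on the falling flank of a pulse, integration of (4) with respect to $u$ gives

$$P^2=\tfrac12h^2+2\int_0^u\big[h\,(v-\Delta)+cP\big]\,du. \tag{7}$$

On an interval where $0<u\le u_s/2$ and $w\ge u_s$ we have $P'-cP\ge u_su/4$. Hence

$$\frac{u_s}{4}\int_{z_a}^{z_b}u\,dz\le\big[P-cu\big]_{z_a}^{z_b}. \tag{8}$$

In particular $w$ is bounded along a pulse.

To describe the rear tail we use $q=P/u$, for which

$$u'=uq,\qquad q'=cq-q^2+(1-u)(w-u). \tag{9}$$

For $a=0$ the points $(u,q,w)=(0,\lambda_-(w),w)$ are equilibria, with normal eigenvalues $\lambda_-<0$ and $c-2\lambda_->0$. Let $w$ range over $[u_s/2,W]$ with $W$ large. The stable manifold of these equilibria is an analytic graph $q=\Lambda(u,w)$ over $0\le u\le u_\sharp$, with $\Lambda(0,w)=\lambda_-(w)$.

By Fenichel's theorem [12], the local stable manifold of a compact normally hyperbolic manifold of equilibria persists under small perturbations. It remains locally invariant and is $C^2$ jointly in the variables and parameters. So $\Lambda$ is also defined for small $a$. We take $u_\sharp<u_s/2$ so small that $\Lambda<0$, $\Lambda_w<0$ and $|u\Lambda_u|<c/2$.

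By invariance of the graph, the mismatch $d=q-\Lambda$ satisfies

$$d'=(c-q-\Lambda-u\Lambda_u)\,d. \tag{10}$$

Consider a solution which crosses $u=u_\sharp$ downwards. By (8), $w$ stays in the chosen range while $u$ falls. There are three cases.

- If $d=0$, then $u$ decays exponentially.
- If $d<0$, then $d'\le-d^2$. So $q\to-\infty$ in finite time, which means that $u$ reaches zero.
- If $d>0$, then $d'\ge cd/2$ until $q=0$. There $u$ has a strict minimum, because $u<w$.

### 2.2 A change of variables

For the rest of Section 2 let $a=0$, $\delta>0$ and $c<c_f$. We introduce the following functions of $u$:

$$G=\frac{u^2}2-\frac{u^3}3,\quad \kappa=\frac1{\sqrt G}\int_0^u\!\sqrt G\,du,\quad m=\frac{\kappa h}{G},\quad A=\frac{h}{G^{3/2}},\quad R=\frac{uG}{m},$$

$$B=\int_0^u\big[G-c^2\kappa(1-m)\big]du,\qquad \beta=\int_0^u\frac{1-m}{\sqrt G}\,du .$$

They satisfy $G_u=h$, $m=2(1-\kappa_u)$ and $m_u/m=A_u/A+1/\kappa$. Near $u=0$ we have $m=1+O(u)$ and $R=u^3/2+O(u^4)$. Now put

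$$K=\tfrac12P^2-c\kappa P+G\,(u-w).$$

This is a function of Pohozaev type. Fixing its coefficients by a differential equation is a device from the uniqueness theory of radial elliptic problems [13]. From (4),

$$K'=c(1-\kappa_u)P^2+c\kappa h(u-w)+(G-c^2\kappa)P-\delta uG=cmK+B_uP-\delta uG, \tag{11}$$

$$\big(P/\sqrt G\big)'=c(1-m)\,P/\sqrt G-AK .$$

In the variables $H=K-B$ and $J=P/\sqrt G-c\beta$, system (4) becomes

$$u'=\sqrt G\,(J+c\beta),\qquad J'=-A\,(H+B),\qquad H'=cm\,(H-\rho), \tag{12}$$

where $\rho=kR-B$ and $k=\delta/c=\epsilon/c^2$. The parameter $\delta$ appears only in the last equation, and $u_s$ only in the initial condition.

We need one property of these functions, which is proved in the Appendix.

**(N)** *$R$ increases from $0$ to $\infty$ on $(0,1)$, with $R_u>0$. There is $\bar u\in(0,1]$ such that $\nu=B_u/R_u$ decreases strictly from $\nu_0=\frac13(1-\frac29c^2)$ to $0$ on $(0,\bar u)$ and is negative on $(\bar u,1)$.*

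### 2.3 The shape of a hump

Let $\Gamma$ be a hump with its top at $z_m$. At a point where $u'=u''=0$ we have $u'''=h\delta u>0$. It follows that $u''(z_m)<0$ and that $P<0$ on the falling flank.

Since $H=O(u^2)$ at $-\infty$ and $2\lambda_+>c$,

$$H(z)=-\int_{-\infty}^z e^{\,c\int_y^zm}\;cm\rho\;dy. \tag{13}$$

At the other end $H$ tends to $0$ for a pulse and to $P^2/2>0$ for an undershoot. If $k\ge\nu_0$, then $\rho_u=(k-\nu)R_u>0$ and $\rho>0$. In that case $H$ would be negative and decreasing, which is impossible. Thus

$$k<\nu_0 . \tag{14}$$

By (N), $\rho$ decreases to a negative minimum at the point $u_*<\bar u$ where $\nu=k$, and increases afterwards. If $H$ fell below $\rho(u_*)$ it would keep decreasing, so $H\ge\rho(u_*)$ throughout. For $u_*\le u\le\bar u$ this yields

$$K\ \ge\ kR(u_*)+\int_{u_*}^u\nu R_u\,du\ \ge\ \nu(u)R(u),\qquad K>0. \tag{15}$$

In fact $K>0$ on the whole rising flank. For $u\le u_*$ both $H$ and $B$ are positive, by (13) and (N). For $u\ge\bar u$, (11) shows that $Ke^{-c\int m}$ decreases, and it is still positive at the top. A zero of $P$ before the top would have $u''=0$ and hence $K=0$. So $P>0$ on the rising flank.

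All crossings that define an undershoot are therefore transversal. *An undershoot remains an undershoot under small changes of $c$, $\delta$, $u_s$ and $a$.*

Now let $\Gamma$ be a pulse, and put $Y=H-\rho=K-kR$. Then $H'=cmY$ and $Y'=cmY-\rho_uP$. Where $u\le u_*$ on the rising flank we have $Y>0$. Where $u\le u_*$ on the falling flank,

$$0<Y=\int_z^\infty e^{-c\int_z^ym}\rho_uP\,dy\le|\rho(u)|=O(u^3). \tag{16}$$

Where $u>u_*$, the function $Ye^{-c\int m}$ decreases strictly up to $z_m$ and increases strictly afterwards. Also $Y$ is negative somewhere, because $H$ vanishes at both ends. Hence there are $z_1<z_m<z_2$ such that

$$H'\le0\ \text{ and }\ u>u_*\ \text{ on }[z_1,z_2],\qquad H'>0\ \text{ elsewhere}. \tag{17}$$

### 2.4 Response of a pulse to the parameters

We show that at every pulse, with $c$ fixed and $d$ measured at $u=u_\sharp$,

$$\frac{\partial d}{\partial\delta}>0,\qquad\frac{\partial d}{\partial u_s}>0. \tag{18}$$

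Let $\partial$ stand for either derivative and put $\iota=\partial\delta$, which is $1$ or $0$. On each flank a hat denotes $\partial$ taken at fixed $u$. An equation $Z'=F$ then implies $\hat Z'=\hat F-F\hat P/P$. For $T=-\hat H$, $\hat J$ and $\hat w$ we obtain

$$T'=cmT+H'\frac{\hat P}{P}+\iota uG,\qquad \hat J'=AT-J'\frac{\hat P}P,\qquad \hat w'=\iota u-\delta u\frac{\hat P}P. \tag{19}$$

The definitions of $J$ and $H$ give

$$\hat P=\sqrt G\,\hat J,\qquad T=(c\kappa-P)\hat P+G\hat w. \tag{20}$$

A linear system is called cooperative if its off-diagonal coefficients and its forcing are nonnegative. Such a system preserves nonnegativity of its solutions, and a component of a nonnegative solution that is positive stays positive [14]. We use a different cooperative system on each of the three intervals in (17).

*The front, $z\le z_1$.* For small $u$, (5) gives $\hat P>0$, and (12) gives

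$$H=\frac{c\nu_0-\delta}{2(3\lambda_+-c)}\,u^3+O(u^4).$$

By (14) the coefficient has a negative derivative with respect to $\delta$ and to $u_s$. Thus $\hat J$ and $T$ start positive. Since $H'/P\ge0$, the first two equations of (19) form a cooperative system for $(\hat J,T)$. Both quantities are positive at $z_1$.

*The top, $z_1\le z\le z_2$.* Here $u$ cannot serve as a coordinate. We take $\partial$ at fixed $z$ and subtract a variable multiple of the translation mode,

$$(\xi,\,j,\,-\tau)=\partial(u,J,H)-\phi\,(u,J,H)' .$$

The function $\phi$ is fixed by the linear equation $\phi'=\Omega\xi$ and the condition $\xi(z_1)=0$. We choose

$$\Omega=\frac{A_u}{A}+\sigma,\qquad \sigma=\frac{B_u}{K}\ \text{ for }u\le\bar u,\qquad\sigma=0\ \text{ for }u\ge\bar u .$$

By (15) and (17), $\sigma$ is continuous and $\sigma R\le R_u$. Write $B_u^-=\max(-B_u,0)$, so that $\sigma K-B_u=B_u^-$. Linearizing (12) and subtracting $\Omega\xi\,(u,J,H)'$ gives

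$$
\begin{aligned}
\xi'&=\alpha\,\xi+\sqrt G\,j,\\
j'&=AB_u^-\,\xi+A\tau,\\
\tau'&=cm\Big[B_u^-+k\,(R_u-\sigma R)-\frac Y\kappa\Big]\xi+cm\,\tau+\iota uG ,
\end{aligned}\tag{21}
$$

where $\alpha(z)$ is continuous. Indeed, the coefficient of $\xi$ in the second line is $-A_uK-AB_u+\Omega AK$. In the third line it is $cm[(\Omega-m_u/m)Y+\rho_u]$, and $\Omega-m_u/m=\sigma-1/\kappa$.

Since $Y\le0$, system (21) is cooperative. At $z_1$ its solution equals $(0,\hat J,T)$. Hence $\xi,j,\tau>0$ on $(z_1,z_2]$.

*The back, $z>z_m$.* We return to derivatives at fixed $u$. On $(z_m,z_2]$,

$$T=\tau+\frac{H'}{P}\,\xi>0,\qquad \hat w=\partial w-\phi w'-\frac{\delta u}{P}\,\xi ,$$

so $\hat w\to+\infty$ as $z\downarrow z_m$. With $\Pi=P(P-c\kappa)>0$, equations (19) and (20) give

$$\hat w'=\frac{\delta u}{\Pi}\,(T-G\hat w)+\iota u,\qquad T'=cmT+\frac{H'}{\Pi}\,(G\hat w-T)+\iota uG. \tag{22}$$

The first equation keeps $\hat w$ positive up to $z_2$. Beyond $z_2$ we have $H'>0$, so (22) is cooperative and $\hat w,T>0$ for all later $z$. There $T'\ge-(H'/\Pi)T$, and $H'/\Pi=O(u)$ is integrable by (16). Thus $T$ is bounded below by a positive constant as $z\to\infty$.

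By (10), $\hat d=\hat q-\Lambda_w\hat w-\iota\Lambda_\delta$ has the same sign at all levels $u\le u_\sharp$. Suppose that $\hat d\le0$. Then $\hat q$ is bounded above, because $\Lambda_w\hat w<0$. Next, $\hat w'=\iota u+\delta u\hat q/|q|\le Cu$, so $\hat w$ is bounded. Finally, (20) with $\hat P=u\hat q$ gives $T\le Cu^2\to0$. This contradiction proves (18).

## 3 Propagation failure of pulses and wave trains

### 3.1 Isolated pulses

We begin with an observation for $a=0$ and $\delta>0$.

**(M)** *A solution with $0<u<1$ which is monotone for large $z$ has $u\to0$.*

Otherwise $w\to\infty$. If $u$ is nondecreasing, then eventually $P'>cP$ and $P$ grows exponentially. If $u$ decreases to a positive limit, then $P-cu\to+\infty$. Both are impossible.

*Limits of humps are humps*, provided the limiting parameters have $a=0$ and $c,\delta,u_s>0$. To see this, note that the limiting solution cannot reach $u=1$. It would cross that level transversally, and so would its neighbours. Its profile is a limit of single-humped profiles, and by (M) it cannot rise forever. So it rises and falls, and it either reaches zero or, by (M), tends to zero.

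Fix $a=0$ and $c<c_f$, and consider first $\delta=0$. Then (6) gives $P<h/\sqrt2$, and (7) gives $P^2\le\frac12h^2-\sqrt2(c_f-c)G$ while $u$ rises. So the rise stays away from $u=1$. Let $F=\int_0^uh\,(u-u_s)\,du$. The energy $P^2/2+F$ increases from zero, while $F\le0$ on $[0,u_s]$ and $F$ increases on $[u_s,1]$. Hence $u$ has a nondegenerate maximum at a level where $F>0$, and then falls through zero with $P<0$. By continuity, all small $\delta>0$ give undershoots.

Let $\mathcal H$ be the set of $\delta>0$ that give humps. It is nonempty, closed in $(0,\infty)$, and bounded by (14). Undershoots are interior points of $\mathcal H$. At a pulse, (18) and the three cases of Section 2.1 show that slightly smaller $\delta$ give undershoots, while slightly larger $\delta$ do not give humps.

Every point of $\mathcal H$ thus has a left neighbourhood in $\mathcal H$. As $\mathcal H$ is closed, it is an interval $(0,\delta^*]$. The end point is a pulse and no interior point is. We set $E=c\delta^*$.

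The implicit function theorem and (18) show that $E$ is analytic and that $\partial E/\partial u_s<0$. The upper bound in (2) is (14). Moreover $E\to0$ when $(c,u_s)$ approaches a point with $c=c_f$ and $0<u_s<\frac12$. Otherwise a limit of pulses would be a hump with $c=c_f$.

As a function of $c$, $E$ is therefore positive and analytic and tends to zero at both ends. It attains its maximum $\epsilon_c$, and it takes each smaller positive value finitely often and at least twice. Lowering $u_s$ raises $E$ at the maximizing velocity, so it raises $\epsilon_c$. This proves (I).

The proof also gives an exact test: $\epsilon<E(c,u_s)$ if and only if $\Gamma$ is an undershoot.

### 3.2 The limit of excitability

Let $a=0$ and $\Delta\to0$. The following estimates are uniform in $c<c_f$. Subtracting (7) for the two flanks at the top, and integrating by parts, gives

$$c\int P^2dz=\delta\int uG\,dz. \tag{23}$$

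Put $V=v(\infty)$ and $S=\sup|P|/u$. By (7), $S^2\le\frac12+V+cS$. Using (8) where $u\le u_s/2$ and (23) elsewhere, together with $\delta<c$, we find $V=\delta\int u\,dz\le Cc\,(1+S)$. Hence $S=O(1)$ and $V=O(\Delta)$. On both flanks (7) becomes

$$P^2=\tfrac12h^2+O(\Delta)\,u^2 .$$

The height $u_m$ of the pulse therefore satisfies $1-u_m=O(\sqrt\Delta)$, and $\int P^2dz\to\sqrt2/6$.

We call the region $1-u\le C_1\sqrt\Delta$ the cap, where $C_1$ is a large constant. Outside it, $1/|P|=(\sqrt2/h)\,[1+O(\Delta/(1-u)^2)]$. There the two flanks contribute $\frac{\sqrt2}6\ln(1/\Delta)+O(1)$ to $\int uG\,dz$. By (23),

$$\frac{E}{c^2}\le\frac{1+o(1)}{\ln(1/\Delta)}, \tag{24}$$

with equality if the time spent in the cap is bounded. Since $c^2<2\Delta^2$, this gives the upper bound in (II).

For the lower bound take $c=(1-\eta)c_f$ with $0<\eta<1$ fixed. By (24), $\delta=o(\Delta)$. On the rising flank $v=O(\delta\,|\ln(1-u)|)$ outside the cap and $v=O(\Delta)$ inside it, so $\int hv\,du=o(\Delta)$. At the top, (7) now gives

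$$\tfrac14h(u_m)^2=\tfrac16\eta\Delta+o(\Delta).$$

In the cap we have $u-w\to\frac12$ and $|P|=O(\sqrt\Delta)$. It follows that $P'\le-C_\eta\sqrt\Delta$ there, with $C_\eta>0$. So the time in the cap is bounded and equality holds in (24). Letting $\eta\to0$ proves (II).

### 3.3 Slowly decaying inhibitor

Let $0<a\le\frac12$ and consider a pulse. On its rising flank $(u-av)'=P-a\delta(u-av)$, so $u>av$ and $w$ increases. At the top $w\le u<1$. Hence (9) gives $q'\le cq-q^2+1$ on that flank, and so $q\le2$. It follows that

$$v=\delta\int_{-\infty}^ze^{-a\delta(z-y)}u\,dy\ \ge\ \frac{\delta u}{2+a\delta}.$$

Since $v<u$ at the top, $\delta<4$. Together with $c<c_f$, this confines the pulses with $\epsilon\ge\eta$ to a compact subset of $\{c>0,\ \delta>0\}$.

Take a convergent sequence of such pulses with $a\to0$. The limit is a hump. It is not an undershoot, because undershoots persist. So it lies on the curve $\epsilon=E(c,u_s)$.

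Choose a compact interval in $(0,c_f)$ that contains all $c$ with $E\ge\eta/2$. By (18) and the implicit function theorem, for small $a$ the zeros of $d$ near this part of the curve form a single graph $\epsilon=E_a(c)$, and $E_a\to E$ in $C^2$. By the previous paragraph there are no other pulses with $\epsilon\ge\eta$. At the ends of the interval $E_a<\eta$, and (III) follows.

### 3.4 Periodic wave trains

Fix $c$ and $\epsilon$, and suppose that wave trains exist along a sequence $a\to0$. Periodicity forces $w>u_s$. Place a maximum at $z=0$, where $u_s<w\le u<1$. A subsequence converges locally to a solution for $a=0$ with $0\le u\le1$, $w\ge u_s$ and $u(0)\ge u_s$. Since $w'=\delta u$, the integral $\int_{-\infty}^0u\,dz$ is finite. The limit is therefore not on either invariant line, and $0<u<1$.

The lengths of both flanks tend to infinity, as the other possibilities can be excluded along subsequences.

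- If both stayed bounded, the limit would be periodic, although $w'>0$.
- If only the rising flank stayed bounded, $u$ would be nonincreasing near $-\infty$ and hence not integrable.
- If only the falling flank stayed bounded, $u$ would be nondecreasing near $+\infty$, contrary to (M).

So the limit is a pulse with threshold $w_-=w(-\infty)\ge u_s$. By (I), $c<c_f$ and $\epsilon=E(c,w_-)\le E(c,u_s)$. This proves the nonexistence statement in (IV).

From now on let $\epsilon<E(c,u_s)$. The function $E(c,\cdot)$ decreases strictly to zero at $\frac12-c/\sqrt2$. Hence the root $w_->u_s$ exists and is unique. In the gap of a train where $u\le\eta$, (8) gives $\int u\,dz=O(\eta)$. Integrating the equation for $w$ across the gap yields

$$w_--u_s=(w_+-u_s)\,e^{-a\delta L}+O(\eta)+o(1).$$

Since $\eta$ is arbitrary, (3) follows.

It remains to construct the trains. For $(y_-,y_+)$ near $(w_-,w_+)$, consider at $a=0$ the orbit that leaves $(0,0,y_-)$ and the orbit that converges to $(0,0,y_+)$. Let $\Phi_0(y_-,y_+)$ be the difference of their values of $(q,w)$ at the downward crossing of $u=u_\sharp$. Then $\Phi_0(w_-,w_+)=0$. The derivative with respect to $y_+$ is a nonzero vector tangent to $\{d=0\}$. By (18), the derivative with respect to $y_-$ is transversal to it. The zero is therefore nondegenerate.

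For $b=a\delta>0$ we start a solution at $(u,q,w)=(e^{-\mu/b},0,y_0)$, where $y_0\in(y_-,y_+)$ and $\mu>0$ are determined by

$$\mu=\int_{y_-}^{y_0}\frac{\lambda_+(w)}{w-u_s}\,dw=\int_{y_0}^{y_+}\frac{|\lambda_-(w)|}{w-u_s}\,dw. \tag{25}$$

Fix a small $\eta$ and let $b\to0$. While $u\le\eta$, (9) reads $q'=-(q-\lambda_+)(q-\lambda_-)+O(\eta)$, and $w'=O(\eta)$. After a transient whose length is bounded independently of $b$, we have $q=\lambda_+(w)+O(\eta)$ for $z>0$ and $q=\lambda_-(w)+O(\eta)$ for $z<0$. Hence $\int u\,dz=O(\eta)$, and for bounded $bz$,

$$w=u_s+(y_0-u_s)e^{-bz}+O(\eta).$$

We integrate $(\ln u)'=q$ and use (25). The level $u=\eta$ is reached at $w=y_-+O(\eta)$ in the forward direction, and at $w=y_++O(\eta)$ in the backward direction.

From there up to $u=u_\sharp$ we use $u$ as the coordinate. Then $dw/du=\delta/q+o(1)$, and differences in $q$ are contracted as $u$ increases. By Gronwall's inequality, $(q,w)$ stays within $O(\eta)$ of the two orbits that define $\Phi_0$. The forward solution then needs only a bounded time to cross $u=u_\sharp$ downwards.

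Let $\Phi_a$ be the difference of the forward and backward solutions at that section. It is continuous in $(y_-,y_+)$. As $\eta$ was arbitrary, $\Phi_a\to\Phi_0$ uniformly near $(w_-,w_+)$. By invariance of the Brouwer degree, $\Phi_a$ has a zero for every small $a$. The solution then closes up, with one rising and one falling flank. This proves (IV).

Write $\ell$ for the limit in (3). Expanding $E(c,w_-)$ at $w_-=u_s$ gives, as $\epsilon\uparrow E(c,u_s)$,

$$1-\frac{\epsilon}{E(c,u_s)}\sim\gamma\,e^{-\epsilon\ell/c},\qquad\gamma=-V\,\frac{\partial\ln E}{\partial u_s}>0,$$

where $V$ is the inhibitor level behind the isolated pulse. At the critical velocity this is the exponential law found in [2], with an exact expression in place of the approximate value $\gamma=4$.

## 4 Summary and discussion

We have classified the single-humped pulses of (1) at $a=0$, for every threshold $0<u_s<\frac12$ and every $\epsilon$. They form one analytic graph over the velocity, and its maximum is the exact point of propagation failure. This maximum is positive up to $u_s=\frac12$, where it vanishes like $2\Delta^2/\ln(1/\Delta)$. The logarithm comes from the plateau of the pulse, which a Gaussian profile cannot represent. The two inequalities in (18) have separate uses: the first gives uniqueness and persistence of the curve, and the second gives the wave trains.

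Several questions remain open. We have not shown that the maximum of $E$ is unique or nondegenerate. Analyticity gives $|c-c_*|\sim C(\epsilon_c-\epsilon)^{1/(2N)}$ near a maximizer $c_*$, for some integer $N\ge1$, and the square-root behaviour observed in [2] corresponds to $N=1$. The range of $a$ in (III) and (IV) is not explicit. Pulses with several humps, stability, and the two-dimensional fingers of [2] are not treated.

## Appendix: Monotonicity of the ratio $\nu$

Put $r=\sqrt{1-2u/3}$, so that $1/\sqrt3<r<1$ and $r_u=-1/(3r)$. Then

$$G=\frac{u^2r^2}{2},\qquad\frac{uh}{G}=3-\frac1{r^2},\qquad\int_0^u\!\sqrt G\,du=\frac{3}{10\sqrt2}\,(2-5r^3+3r^5).$$

Using $2-5r^3+3r^5=(1-r)^2(3r^3+6r^2+4r+2)$ we obtain

$$m=\frac65-\frac4{15}\,g(r),\qquad g=\frac{2r+1}{r^3(1+r)^2}=\frac1{r^2(1+r)^2}+\frac1{r^3(1+r)} .$$

The function $g$ is decreasing and convex, and $r(u)$ is decreasing and concave. So $m$ is decreasing and concave in $u$, with $m(0)=1$, $m(1)=0$ and $m_u(0)=-\frac29$. Furthermore $r^3g=1-r^2/(1+r)^2$ decreases in $r$ and is at least $\frac34$. This gives $-g_r\ge3g/r\ge9/(4r^4)$, and hence $-m_u\ge1/(5r^5)$.

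It follows that $M=1/m$ is convex and that $M_u/M\ge1/(5r^5)$. From $R_u/G=(4-r^{-2})M+uM_u$ we find

$$\Big(\frac{R_u}{G}\Big)_u=(5-r^{-2})M_u+uM_{uu}-\frac{2M}{3r^4}\ \ge\ M\,\frac{15r^2-10r^3-3}{15r^7}.$$

The numerator increases with $r$ on $(0,1)$ and equals $2-10/(3\sqrt3)>0$ at $r=1/\sqrt3$. Thus $R_u/G$ increases strictly from $3$ to $\infty$. Also $R=uG/m\to\infty$ as $u\to1$.

Next,

$$\frac{\kappa(1-m)}{G}=\frac{2}{r^2}\cdot\frac{1-m}{u}\cdot\frac\kappa u,\qquad\frac\kappa u=\int_0^1t\,\sqrt{\frac{3-2ut}{3-2u}}\;dt .$$

All three factors are positive and increase with $u$, the second because $m$ is concave. Their product tends to $\frac29$ as $u\to0$. Therefore

$$\nu=\frac{G}{R_u}\Big(1-c^2\,\frac{\kappa(1-m)}{G}\Big)$$

is a product of two strictly decreasing factors. The first is positive and falls from $\frac13$ to $0$. The second starts at $1-\frac29c^2>0$. Property (N) follows, with $\bar u$ the zero of the second factor in $(0,1)$, or $\bar u=1$ if there is none.
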